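\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\fn{\mathfrak n}\def\fv{\mathfrak v}\def\fz{\mathfrak z}
\def\br{\mathbb R}\def\re{\operatorname{Re}}

\begin{document}

\title[Knapp--Stein operators on H-type groups]{The spectral gap of Knapp--Stein operators on H-type groups and sharp Sobolev inequalities for complementary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary H-type group we determine the spectral gap of the Knapp--Stein operator of every order, together with all functions attaining it. As a consequence the standard solutions of the conformally invariant equations of all orders are nondegenerate, and they are strict local extremals of the Hardy--Littlewood--Sobolev inequality modulo symmetries. We also prove a sharp inequality of Santal\'o type on every H-type group. In dimension at most eight we obtain the sharp Hardy--Littlewood--Sobolev inequality and its reversed form for all exponents, with all extremals. This includes the complex Heisenberg group, which is not of Iwasawa type. The proofs use complex analysis in the order of the operator and need no spherical harmonics.

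\medskip\noindent\emph{2020 MSC:} Primary 43A80; Secondary 22E25, 26D10.

\medskip\noindent\emph{Key words and phrases:} H-type groups, complementary series, Sobolev type spaces, sharp constants.
\end{abstract}

\maketitle

\section{Introduction}

The spherical complementary series of a rank one semisimple group acts on a Sobolev type space on a nilpotent group $N$. Such spaces $X_\nu$ exist on every H-type group \cite{Cow82,DZ99}. M\"ollers, {\O}rsted and Zhang \cite{MOZ} used them to construct bounded restriction operators, and they pointed to Sobolev embeddings as a related problem.

If $N$ is of Iwasawa type, that is, if it comes from a semisimple group, the sharp embeddings are known throughout the complementary series \cite{Lie83,FL12,CLZ1,CLZ2}. Frank and Lieb suggested that the extremals have the same form on all H-type groups; see the introduction of \cite{CLZ1}. The remaining H-type groups have no conformal inversion \cite{CDKR91}, so no compact group is available to diagonalize the operators. Previous work on these groups reaches the order of the sub-Laplacian and stops there.

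We treat all orders. The local form of the conjecture is proved on every H-type group, and the global form in dimension at most eight. The global form in higher dimensions is not settled here.

\subsection{The problem}
Let $\fn=\fv+\fz$, $p=\dim\fv$, $q=\dim\fz\geq1$ and $\rho=\frac p2+q$. Put
$$K(X,Z)=|X|^4+|Z|^2,\qquad U(X,Z)=(1+|X|^2)^2+|Z|^2,$$
and $K(n,n')=K(n'^{-1}n)$. For $\re s>0$ define
$$c(s)=\int_NU^{-\frac{\rho+s}2}\,dn,\qquad \Lambda_sF(n)=\frac1{c(s)}\int_NK(n,n')^{\frac{s-\rho}2}F(n')\,dn'.$$
The harmonic extension $S=N\rtimes\br_+$ moves $U$ through a family $U_z$, $z\in S$. With $r=\frac{2\rho}{\rho+s}$ and $r'=\frac{2\rho}{\rho-s}$, the conjecture states that
\begin{equation}\label{eq:HLS}
\|\Lambda_sF\|_{r'}\leq c(\rho)^{-s/\rho}\|F\|_r\qquad(0<s<\rho),
\end{equation}
with equality exactly on the set $\mathcal M_s$ of multiples of the functions $U_z^{-(\rho+s)/2}$. The case $s=1$ is dual to the Sobolev inequality for the sub-Laplacian.

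\subsection{Results for all H-type groups}
Let $dm=c(\rho)^{-1}U^{-\rho}dn$, a probability measure, and put
$$T_sf=U^{\frac{\rho-s}2}\Lambda_s\big(U^{-\frac{\rho+s}2}f\big),\qquad\theta(s)=\frac{\rho-s}{\rho+s}.$$
Let $\mathcal V$ be the $(p+q+1)$-dimensional space spanned by the derivatives of $\log U_z$ with respect to $z$ at the identity.

\begin{theorem}\label{thm:gap}
Let $\re s>0$ and $s\neq\rho$. Then $T_s1=1$, and
$$\|T_sf\|_{L^2(m)}\leq|\theta(s)|\,\|f\|_{L^2(m)}\qquad\text{whenever }\int f\,dm=0.$$
Equality holds if and only if $f\in\mathcal V$, and in that case $T_sf=\theta(s)f$.
\end{theorem}

The equation $T_sf=\theta(s)f$ is the linearization of $u=\Lambda_s(u^{r'-1})$ at $u=U^{-(\rho-s)/2}$. Thus these solutions are nondegenerate for every order. We deduce the following local form of \eqref{eq:HLS}.

\begin{theorem}\label{thm:local}
For $0<s<\rho$ there are $\varepsilon,\kappa>0$ with the following property. If $F\in L^r(N)$ is real and its $L^r$-distance $d(F)$ from $\mathcal M_s$ is at most $\varepsilon\|F\|_r$, then
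$$\|F\|_r^2-c(\rho)^{2s/\rho}\|\Lambda_sF\|_{r'}^2\geq\kappa\,d(F)^2.$$
\end{theorem}

For non-zero $f,g\geq0$ in $L^1(N)$ and $s>0$ put $M=(\|f\|_1\|g\|_1)^{1/2}$ and
\begin{equation}\label{eq:psi}
\psi(s)=\frac1{Mc(s)}\iint\big(f(n)g(n')\big)^{\frac{\rho+s}{2\rho}}K(n,n')^{\frac{s-\rho}2}\,dn\,dn'\in(0,\infty].
\end{equation}
Note that $\psi(\rho)=M/c(\rho)$. The next theorem is global and holds in every dimension.

\begin{theorem}\label{thm:santalo}
Suppose that $f(n)g(n')K(n,n')^\rho\leq1$ almost everywhere. Then $\psi(s)\leq1$ for all $s>0$, and in particular
$$\|f\|_1\|g\|_1\leq c(\rho)^2.$$
Equality holds for some $s$ if and only if $f=\xi U_z^{-\rho}$ and $g=\xi^{-1}U_z^{-\rho}$ with $\xi>0$, $z\in S$.
\end{theorem}

\subsection{Groups of small dimension}

\begin{theorem}\label{thm:mono}
Let $p+q\leq8$. Then $s\mapsto\psi(s)^{1/s}$ is nondecreasing on $(0,\infty)$. It takes the same finite value at two points if and only if $f$ and $g$ are multiples of the same function $U_z^{-\rho}$.
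\end{theorem}

Comparison with the value at $s=\rho$ gives \eqref{eq:HLS} for all $0<s<\rho$, and the reversed inequality for all $s>\rho$ (Corollary~\ref{cor:HLS}). The case we have in view is the complex Heisenberg group, $(p,q)=(4,2)$. To our knowledge it is the first group not of Iwasawa type for which the conjecture is proved in full. It also yields sharp trace inequalities on every H-type group with two-dimensional center (Theorem~\ref{thm:trace}).

\subsection{Relation to previous results}
Inequality \eqref{eq:HLS} is due to Lieb \cite{Lie83} on $\br^n$. On the Heisenberg groups it is due to Jerison--Lee \cite{JL88} for $s=1$ and to Frank--Lieb \cite{FL12} in general. Christ--Liu--Zhang \cite{CLZ1,CLZ2} proved it on the quaternionic and octonionic groups for $s\leq\frac p2+1$, and obtained local extremality for larger $s$ from the explicit spectrum.

For general H-type groups the problem with $s=1$ was studied by Garofalo--Vassilev \cite{GV01}. The sharp constant was found by Q.~Yang \cite{QY} for $s=1$ and by Wang--Yang \cite{WY} for $0<s<1$. Extremals and stability for $s=1$ are the subject of \cite{ZY}. For the reversed inequality on $\br^n$ see \cite{DoZ15}, and for sharp traces on the Heisenberg group see \cite{YY}.

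Proposition~\ref{prop:contr} is an instance of the principle of Lax and Phillips \cite{LP67} that a causal scattering matrix is a contraction in a half plane. The proof of Theorem~\ref{thm:mono} resembles the linear programming bounds of Cohn--Elkies \cite{CE03}. The passage from Theorem~\ref{thm:gap} to Theorem~\ref{thm:local} follows the pattern of Bianchi--Egnell \cite{BE91}.

\section{Knapp--Stein operators on H-type groups}

\subsection{Conventions}
We follow \cite{MOZ}, except that $dn=dX\,dZ$ and that $\Lambda_s$ is normalized as above. Thus $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$ and $J_Z^2=-16|Z|^2$, and the product is
$$(X,Z)(Y,W)=(X+Y,Z+W+\tfrac12[X,Y]).$$
The dilations are $t\cdot(X,Z)=(tX,t^2Z)$. For $z=(n_0,t)\in S$ we set $U_z(n)=t^2U(t^{-1}\cdot(n_0^{-1}n))$. We write $(\varphi,\varphi')=\int\varphi\varphi'\,dn$.

Let $\nabla$ be the left-invariant horizontal gradient and $\Delta$ the sub-Laplacian. By \cite[Lemma 3.1]{MOZ} and its proof,
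\begin{equation}\label{eq:DK}
\nabla K=4|X|^2X+J_ZX,\quad|\nabla K|^2=16|X|^2K,\quad\Delta K=8(\rho+1)|X|^2.
\end{equation}
Let $\mathcal R$ be the space of polynomials of degree at most two in $X$ alone. As a polynomial in $n=(X,Z)$,
\begin{equation}\label{eq:expand}
K(n,n')\in K(n)-4|X|^2\langle X,X'\rangle-\langle Z,[X',X]\rangle-2\langle Z,Z'\rangle+\mathcal R.
\end{equation}
Differentiating $U_z$ shows that the space $U\mathcal V$ is spanned by
\begin{equation}\label{eq:V}
K-1,\qquad4(1+|X|^2)\langle X,X'\rangle+\langle Z,[X',X]\rangle,\qquad\langle Z,Z'\rangle,
\end{equation}
where $X'\in\fv$ and $Z'\in\fz$.

\subsection{Two known formulas}
The Weyl transform of $K^{(s-\rho)/2}$ at $\mu\in\fz\setminus\{0\}$ acts on the polynomials of degree $j$ in the Fock space by a scalar. Up to a fixed positive constant, and as a meromorphic function of $s$, this scalar is
\begin{equation}\label{eq:weyl}
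\frac{\Gamma(s)}{\Gamma(\frac{\rho-s}2)\Gamma(\frac{p+2-2s}4)}\cdot\frac{\Gamma(j+\frac{p+2-2s}4)}{\Gamma(j+\frac{p+2+2s}4)}\,|\mu|^{-s};
\end{equation}
see \cite{Cow82} and \cite[Section 2.6]{MOZ}. The second formula is
\begin{equation}\label{eq:bubble}
\Lambda_sU_z^{-\frac{\rho+s}2}=U_z^{-\frac{\rho-s}2}\qquad(\re s>0,\ z\in S).
\end{equation}
For small $s>0$ and $z=e$ this is the intertwining identity of \cite[Section 3]{CH89} and \cite{RT20,GT23}. The constant is read off by letting $n\to\infty$. The general case follows by analytic continuation and $S$-covariance.

We can write \eqref{eq:bubble} as
\begin{equation}\label{eq:Phi}
\int\Phi(n,n')^{\frac{s-\rho}2}U(n')^{-\rho}\,dn'=c(s),\qquad\Phi(n,n')=\frac{K(n,n')}{U(n)U(n')}.
\end{equation}
Since $U\geq1$, the function $c(s)$ stays bounded as $s\to+\infty$. Hence $\Phi\leq1$.

\subsection{Analytic continuation}

\begin{lemma}\label{lem:cont}
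\begin{enumerate}
\item Let $\chi$ be Lipschitz with compact support. Then $c(s)^{-1}\int K^{(s-\rho)/2}\chi\,dn$ extends holomorphically to $\re s>-\frac12$ and equals $\chi(0)$ at $s=0$. On each strip $0\leq\re s\leq\gamma$ it is $O\big((1+|s|)^{(p+q)/2}\|\chi\|_{\rm Lip}\big)$, uniformly for supports in a fixed compact set.
\item For compactly supported Lipschitz functions $\varphi,\varphi'$ and $\re s=0$ we have $|(\Lambda_s\varphi,\varphi')|\leq\|\varphi\|_2\|\varphi'\|_2$.
\item Let $v$ be a polynomial with $v/U$ between two positive constants, and let $f$ be smooth and bounded. Then $\Lambda_s(v^{-(\rho+s)/2}f)(n)$ extends holomorphically to $\re s>-\frac32$. Its value is $v^{-\rho/2}f$ at $s=0$ and $\kappa_0\Delta(v^{-(\rho-1)/2}f)$ at $s=-1$, where $\kappa_0\neq0$ depends only on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity there is $a>0$ such that
$$\int_{K\leq1}K^{\frac{s-\rho}2}dn=\int_{K\geq1}K^{-\frac{\rho+s}2}dn=\frac as.$$
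It follows that $c(s)-a/s$ is regular at $0$.

(1) Write the integral as $a\chi(0)/s+\int K^{(s-\rho)/2}(\chi-\chi(0)1_{K\leq1})\,dn$. Now use $|\chi-\chi(0)|\leq C\|\chi\|_{\rm Lip}K^{1/4}$ near $0$, and Lemma~\ref{lem:c}(1).

(2) The form $(\Lambda_s\varphi,\varphi')$ is the expression in (1) for $\chi(n')=\int\varphi'(n)\varphi(nn')\,dn$. For $\re s=0$, the modulus of \eqref{eq:weyl} divided by $|c(s)|$ is independent of $j$, $\mu$ and $s$, by Lemma~\ref{lem:c}(1). By the Plancherel formula, $\Lambda_s$ is therefore a fixed positive multiple of a unitary operator. The multiple is $1$ because $\Lambda_0$ is the identity. This proves the bound for smooth functions, and mollification gives the general case.

(3) At infinity the integrand is $O(K^{-\rho})$, locally uniformly in $s$. Near $n$, expand $\varphi_s=v^{-(\rho+s)/2}f$ at $n\cdot(X,Z)$ up to an error $O(K^{3/4})$, and integrate over $K\leq1$. The terms odd in $X$ or in $Z$ drop out. What remains is
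$$\frac as\varphi_s(n)+\frac{a'}{s+1}\Delta\varphi_s(n),\qquad a'>0,$$
plus a function holomorphic for $\re s>-\frac32$. In this half plane $c(s)$ has no zeros, and it has simple poles at $0$ and $-1$.
\end{proof}

\section{Contractivity and rigidity}

\subsection{Weighted Knapp--Stein operators}

\begin{proposition}\label{prop:contr}
Let $v,w$ be positive locally Lipschitz functions with $K(n,n')\leq v(n)w(n')$. Then
$$A_s\varphi=v^{-s/2}\Lambda_s(w^{-s/2}\varphi),\qquad\re s>0,$$
is a holomorphic family of contractions of $L^2(N)$. It tends weakly to the identity as $s\to0$.
\end{proposition}

\begin{proof}
Let $\varphi,\varphi'$ be Lipschitz with compact support, and put
$$h(s)=(A_s\varphi,\varphi')=\frac1{c(s)}\iint\Big(\frac{K(n,n')}{v(n)w(n')}\Big)^{s/2}K(n,n')^{-\rho/2}\varphi'(n)\varphi(n')\,dn\,dn'.$$
On $0\leq\re s\leq1$ the Lipschitz norms of $w^{-s/2}\varphi$ and $v^{-s/2}\varphi'$ are $O(1+|s|)$. By Lemma~\ref{lem:cont}, $h$ is continuous and of polynomial growth on this strip. Moreover $h(0)=(\varphi,\varphi')$, and $|h|\leq\|\varphi\|_2\|\varphi'\|_2$ on the imaginary axis.

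For $\re s\geq1$ the hypothesis on $v,w$ bounds the double integral independently of $s$, while $1/c(s)$ grows polynomially. The Phragm\'en--Lindel\"of principle gives $|h|\leq\|\varphi\|_2\|\varphi'\|_2$ in the whole half plane. The assertions follow by density. The kernel is positive for real $s$, so the integral formula remains valid on all of $L^2(N)$.
\end{proof}

\subsection{Polynomial solutions}
Define
$$\mathcal E(v)=v\Delta v-\tfrac{\rho+1}2|\nabla v|^2-4pv.$$
The equation $\mathcal E(v)=0$ is invariant under the action of $S$ that produces $U_z$ from $U$. By \eqref{eq:DK}, for $R\in\mathcal R$,
\begin{multline}\label{eq:E}
\mathcal E(K+R)=(\Delta R-4p)(K+R)\\
+(\rho+1)\Big(8|X|^2R-\langle4|X|^2X+J_ZX,\nabla R\rangle-\tfrac12|\nabla R|^2\Big).
\end{multline}
In particular $\mathcal E(U)=0$. Continuing \eqref{eq:bubble} to $s=-1$ shows that $U$ also solves
\begin{equation}\label{eq:yamabe}
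\kappa_0\Delta v^{-\frac{\rho-1}2}=v^{-\frac{\rho+1}2}.
\end{equation}
By the chain rule, \eqref{eq:yamabe} says that $v\Delta v-\frac{\rho+1}2|\nabla v|^2$ is a certain constant times $v$. The case $v=U$ identifies this constant as $4p$. So \eqref{eq:yamabe} is equivalent to $\mathcal E(v)=0$.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item Let $v=\int K(\,\cdot\,,n')\,d\pi(n')$ be a positive polynomial, where $\pi$ is a positive measure. If $\mathcal E(v)=0$, then $v=U_z$ for some $z$.
\item If $R\in\mathcal R$ is annihilated by the linearization of $\mathcal E$ at $U$, then $R=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_0+R_1+R_2$ in homogeneous parts.

(1) After a translation and a dilation, $\pi$ is a probability measure under which $X'$ and $Z'$ have mean zero. Then $v=K+R$ with $R\in\mathcal R$, by \eqref{eq:expand}. The terms of \eqref{eq:E} that are quadratic in $Z$ give $\Delta R=4p$. Setting $Z=0$ we get
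$$8R_0|X|^2+4R_1|X|^2=\tfrac12|\nabla R|^2.$$
Hence $R_1=0$ and $R_2=2\langle BX,X\rangle$, where $B$ is symmetric and $B^2=R_0=v(0)>0$. An eigenvalue $-\sqrt{R_0}$ of $B$ would produce a zero of $v$. So $B=\sqrt{R_0}$, and $\Delta R=4p$ forces $R_0=1$.

(2) The linearized equation is
$$U\Delta R+(\rho+1)\big(8|X|^2R-\langle4(1+|X|^2)X+J_ZX,\nabla R\rangle\big)=0.$$
As before, $\Delta R=0$. At $Z=0$ we obtain $8R_0|X|^2+4R_1|X|^2-4R_1-8R_2=0$. Thus $R_1=0$ and $R_2=R_0|X|^2$. Now $\Delta R=0$ gives $R_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:santalo}}
Replacing $(f,g)$ by $(\xi f,\xi^{-1}g)$, we may assume $\|f\|_1=\|g\|_1=M$. Put
$$v(n)=\operatorname*{ess\,sup}_{n'}g(n')^{1/\rho}K(n,n'),\qquad w(n')=\sup_n\frac{K(n,n')}{v(n)}.$$
By hypothesis $f\leq v^{-\rho}$ almost everywhere, so $v$ is finite on a set of positive measure. The polynomials $g(n')^{1/\rho}K(\,\cdot\,,n')$ lie in a finite-dimensional space. They are therefore bounded in that space for $n'$ outside a null set. It follows that $v$ is locally Lipschitz, and clearly $v>0$.

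For almost every $n'$ we have $g(n')^{1/\rho}K(\,\cdot\,,n')\leq v$ everywhere. Hence $g\leq w^{-\rho}$, and the same argument shows that $w$ is positive and locally Lipschitz. Proposition~\ref{prop:contr} now gives
\begin{equation}\label{eq:chain}
M\psi(s)\leq(A_sg^{1/2},f^{1/2})\leq M.
\end{equation}

Suppose that $\psi(s)=1$ for one $s$. By the maximum principle, $(A_sg^{1/2},f^{1/2})=M$ in the whole half plane. So $A_sg^{1/2}=f^{1/2}$ for all $s$, and the transpose of $A_s$ maps $f^{1/2}$ to $g^{1/2}$. In particular $f,g>0$ almost everywhere. Equality in the first step of \eqref{eq:chain} then gives $f=v^{-\rho}$ and $g=w^{-\rho}$. Thus
\begin{equation}\label{eq:alls}
\Lambda_sw^{-\frac{\rho+s}2}=v^{-\frac{\rho-s}2}\qquad(\re s>0),
\end{equation}
and the same holds with $v$ and $w$ exchanged.

At $s=\rho+2$ the kernel of $\Lambda_s$ is a multiple of $K(n,n')$. Hence $v$ and $w$ are positive polynomials of the form in Lemma~\ref{lem:rigid}(1), and by \eqref{eq:expand} they are comparable with $U$. We may therefore continue \eqref{eq:alls} by Lemma~\ref{lem:cont}(3). At $s=0$ we get $v=w$, and at $s=-1$ we get \eqref{eq:yamabe}. So $v=w=U_z$. The converse follows from \eqref{eq:bubble}. \qed

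\begin{corollary}
Let $0<s<\rho$, and let $u\in L^{r'}(N)$ be a positive solution of $u=\Lambda_s(u^{r'-1})$. If $u(n)u(n')\leq K(n,n')^{(s-\rho)/2}$ for almost all $n,n'$, then $u=U_z^{-(\rho-s)/2}$ for some $z$.
\end{corollary}

\begin{proof}
For $f=g=u^{r'}$ the equation gives $\psi(s)=1$.
\end{proof}

\section{The spectral gap}

\subsection{Proof of Theorem~\ref{thm:gap}}
Since $\Phi\leq1$, Proposition~\ref{prop:contr} applies with $v=w=U$. We have $A_s(U^{-\rho/2}f)=U^{-\rho/2}T_sf$. So $T_s$ is a holomorphic family of contractions of $L^2(m)$, and it tends weakly to the identity as $s\to0$.

By \eqref{eq:bubble}, $T_s1=1$. Differentiating \eqref{eq:bubble} in $z$ gives $T_sf=\theta(s)f$ for $f\in\mathcal V$. Moreover
$$T_\rho f=\int f\,dm,$$
so in particular the elements of $\mathcal V$ have mean zero.

Let $f$ have mean zero. Then $s\mapsto T_sf$ is bounded by $\|f\|$ and vanishes at $s=\rho$. The function $\theta$ maps the right half plane conformally onto the unit disc, with $\theta(\rho)=0$. The Schwarz lemma therefore gives $\|T_sf\|\leq|\theta(s)|\,\|f\|$.

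Suppose that equality holds at one point $s\neq\rho$. The holomorphic function $\theta(s)^{-1}T_sf$ takes values in a Hilbert space and attains the maximum of its norm, so it is constant. Letting $s\to0$ we find
\begin{equation}\label{eq:eigen}
T_sf=\theta(s)f\qquad\text{for all }\re s>0.
\end{equation}
At $s=\rho+2$ this shows that $Uf$ lies in the span of the polynomials $K(\,\cdot\,,n')$. By \eqref{eq:expand} and \eqref{eq:V}, we can subtract an element of $\mathcal V$ so that $f=R/U$ with $R\in\mathcal R$. This preserves \eqref{eq:eigen}.

By Lemma~\ref{lem:cont}(3) we can continue \eqref{eq:eigen} to $s=-1$, where it reads
$$\kappa_0\Delta\big(RU^{-\frac{\rho+1}2}\big)=\tfrac{\rho+1}{\rho-1}RU^{-\frac{\rho+3}2}.$$
This is the linearization of \eqref{eq:yamabe} at $U$ in the direction $R$. Lemma~\ref{lem:rigid}(2) gives $R=0$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}
Write $T=T_s$ and $\theta=\theta(s)$, so that $\theta=r-1=(r'-1)^{-1}$. Put $F=U^{-(\rho+s)/2}f$. All norms below refer to $m$. The left hand side of the theorem is a constant multiple of $\|f\|_r^2-\|Tf\|_{r'}^2$. The operator $T:L^r\to L^{r'}$ is bounded \cite{Fol75}.

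\emph{Step 1: a strict gap.}
By \eqref{eq:Phi} and Schur's test, the part of the kernel of $T$ where $\Phi<\eta$ has $L^2$ operator norm at most $\eta^{s/4}c(s/2)/c(s)$. The remaining part is a bounded kernel. Hence $T$ is compact on $L^2(m)$.

Let $\Pi$ be the orthogonal projection onto the complement of $\mathbb C1+\mathcal V$. By compactness and Theorem~\ref{thm:gap}, $\theta_1=\|T\Pi\|_{L^2\to L^2}<\theta$. The elements of $\mathcal V$ are bounded functions, so $\Pi$ is also bounded on $L^r$.

\emph{Step 2: normalization.}
The problem is invariant under scalar multiples and under the isometric action of $S$ on $L^r(N)$. So we may assume that $f$ is close to $1$ in $L^r$. Consider
$$z\longmapsto\int f\,(U/U_z)^{\beta\rho}\,dm,\qquad\beta=1/r'.$$
We have $\int(U/U_z)^\rho dm=1$ for all $z$. For $f=1$ the identity of $S$ is therefore a critical point, with Hessian $-\beta(1-\beta)\rho^2\int(d_z\log U_z)^2dm$, which is negative definite. For $f$ close to $1$ there is a critical point close to the identity. Moving it to the identity and rescaling, we obtain $f=1+g$ with $g=\Pi g$ and $\|g\|_r$ small. Then $d(F)\leq C\|g\|_r$.

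\emph{Step 3: expansion.}
Choose $\eta>0$ with $(1+\eta)^2\theta_1^2/\theta<(1-\eta)\theta$. There are $\gamma,\kappa_1>0$ such that, for real $x$,
$$|1+x|^r\geq1+rx+(1-\eta)\tfrac{r\theta}2x^21_{|x|\leq\gamma}+\kappa_1|x|^r1_{|x|>\gamma}.$$
Split $g=g_1+g_2$ with $g_1=g1_{|g|\leq\gamma}$. By convexity of $y\mapsto y^{2/r}$,
$$\|f\|_r^2\geq1+(1-\eta)\theta\|g_1\|_2^2+\kappa_1\|g_2\|_r^r.$$
On the other hand, $|1+x|^{r'}\leq1+r'x+(1+\eta)\frac{r'}{2\theta}x^2+C|x|^{r'}$. The function $Tg$ has mean zero, and $\|Tg\|_2\leq\theta_1\|g_1\|_2+C\|g_2\|_r$. By concavity of $y\mapsto y^{2/r'}$,
$$\|Tf\|_{r'}^2\leq1+(1+\eta)^2\tfrac{\theta_1^2}\theta\|g_1\|_2^2+C\|g_2\|_r^2+C\|g\|_r^{r'}.$$
Now $r<2<r'$ and $\|g\|_r^2\leq2\|g_1\|_2^2+2\|g_2\|_r^2$. For small $\|g\|_r$ the difference of the two estimates is therefore at least a constant times $\|g\|_r^2$. \qed

\section{Monotonicity}

\subsection{A contour integral}
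Assume $p+q\leq8$ and fix $0<s_1<s_2$. The function
$$W(s)=\frac1{(s^2-s_1^2)(s^2-s_2^2)}$$
is positive on the imaginary axis. By Lemma~\ref{lem:c}(2), $W/c$ is the Laplace transform of a positive measure $k\geq k_0(t)\,dt$, where $k_0\geq0$ is continuous and $k_0(t)>0$ for $t>0$.

Let $\sigma$ be the image of the measure $(f(n)g(n'))^{1/2}K(n,n')^{-\rho/2}dn\,dn'$ under
$$t=\tfrac1{2\rho}\log\big(f(n)g(n')K(n,n')^\rho\big).$$
Then \eqref{eq:psi} becomes $Mc(s)\psi(s)=\int e^{st}d\sigma(t)$.

\begin{proposition}\label{prop:LP}
For all non-zero $f,g\geq0$ in $L^1(N)$,
\begin{equation}\label{eq:LP}
\frac{\psi(s_1)-1}{s_1}+\frac{2(s_2^2-s_1^2)}M\int k_0\,d\sigma\leq\frac{\psi(s_2)-1}{s_2}.
\end{equation}
\end{proposition}

\begin{proof}
First let $f=\varphi^2$ and $g=\varphi'^2$, where $\varphi,\varphi'\geq0$ are Lipschitz with compact support. Then
$$M\psi(s)=\big(\Lambda_s\varphi'^{\,1+s/\rho},\varphi^{1+s/\rho}\big).$$
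On each strip $0\leq\re s\leq\gamma$ the two powers have Lipschitz norm $O(1+|s|)$. By Lemma~\ref{lem:cont} and its proof, $\psi$ is holomorphic for $\re s>0$, continuous up to the imaginary axis, and of polynomial growth on such strips. Moreover $|\psi(i\tau)|\leq1$.

Let $G_\epsilon(t)=(4\pi\epsilon)^{-1/2}e^{-t^2/4\epsilon}$, whose two-sided Laplace transform is $e^{\epsilon s^2}$. For $\gamma>s_2$, Laplace inversion and Fubini's theorem give
$$\frac1M\int k*G_\epsilon\,d\sigma=\frac1{2\pi i}\int_{\re s=\gamma}e^{\epsilon s^2}\psi(s)W(s)\,ds.$$
Move the line of integration to $\re s=0$. The right hand side becomes
$$\frac1{2(s_2^2-s_1^2)}\Big(\frac{e^{\epsilon s_2^2}\psi(s_2)}{s_2}-\frac{e^{\epsilon s_1^2}\psi(s_1)}{s_1}\Big)+\frac1{2\pi}\int_\br e^{-\epsilon\tau^2}\psi(i\tau)W(i\tau)\,d\tau.$$
The modulus of the last term is at most
$$\frac1{2\pi}\int_\br W(i\tau)\,d\tau=\frac1{2(s_2^2-s_1^2)}\Big(\frac1{s_1}-\frac1{s_2}\Big).$$
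Letting $\epsilon\to0$ and applying Fatou's lemma, we obtain \eqref{eq:LP}.

Bounded $f,g$ with compact support are almost everywhere limits of functions of the type just treated, with uniform bounds and supports. General $f,g$ are increasing limits of bounded functions with compact support. In these two steps $M$ and $\psi(s_j)$ converge, by dominated and by monotone convergence respectively. Fatou's lemma handles the term containing $k_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}
We may assume $\psi(s_2)<\infty$. Multiplying both $f$ and $g$ by $\xi>0$ multiplies $\psi(s)^{1/s}$ by $\xi^{1/\rho}$, so we may arrange that $\psi(s_2)=1$. Then \eqref{eq:LP} gives $\psi(s_1)\leq1$.

If $\psi(s_1)=1$, then $\int k_0\,d\sigma=0$. This means that $f(n)g(n')K(n,n')^\rho\leq1$ almost everywhere, and the equality case of Theorem~\ref{thm:santalo} identifies $f$ and $g$. The converse follows from \eqref{eq:bubble}. \qed

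\begin{corollary}\label{cor:HLS}
Let $p+q\leq8$, $s>0$, $r=\frac{2\rho}{\rho+s}$ and $C_s=c(s)c(\rho)^{-s/\rho}$. For non-zero $F,G\geq0$ in $L^r(N)$,
$$\iint F(n)G(n')K(n,n')^{\frac{s-\rho}2}\,dn\,dn'\leq C_s\|F\|_r\|G\|_r\qquad\text{if }s<\rho,$$
and the opposite inequality holds if $s>\rho$. In both cases equality holds exactly when $F$ and $G$ are multiples of the same function $U_z^{-(\rho+s)/2}$. For the complex Heisenberg group,
$$C_s=\frac{2\pi^3}{s(s+1)(s+2)}\Big(\frac{60}{\pi^3}\Big)^{s/4}.$$
\end{corollary}

\begin{proof}
Take $f=F^r$ and $g=G^r$, and compare $\psi(s)^{1/s}$ with $\psi(\rho)^{1/\rho}=(M/c(\rho))^{1/\rho}$. The last formula follows from Lemma~\ref{lem:c}(1).
\end{proof}

\section{Application to complementary series}

Let $N$ be any H-type group and $q-1<\nu<\rho$. For a signed measure $\varphi$ on $N$ put
$$E(\varphi)=\iint K(n,n')^{-\nu/2}d\varphi(n)\,d\varphi(n'),\qquad u_\varphi(n)=\int K(n,n')^{-\nu/2}d\varphi(n').$$
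By \eqref{eq:weyl}, the potentials $u_\varphi$ with $\varphi\in C_c^\infty(N)$ are dense in the space $X_\nu$ of \cite{MOZ}. We normalize its invariant norm by $\|u_\varphi\|_\nu^2=E(\varphi)$.

Let $N_1\subseteq N$ be an H-type subgroup with the same center, as in \cite[Section 2.3]{MOZ}. We allow $N_1=N$. The constants belonging to $N_1$ are denoted by $\rho_1$ and $C^\flat_s$.

\begin{theorem}\label{thm:trace}
If $\dim N_1\leq8$ and $q-1<\nu<\rho_1$, then the restriction operator $X_\nu\to L^{2\rho_1/\nu}(N_1)$ has norm exactly $(C^\flat_{\rho_1-\nu})^{1/2}$.
\end{theorem}

Every H-type group with $q=2$ contains the complex Heisenberg group as such a subgroup. The theorem applies to all of them, with $1<\nu<4$.

\begin{proof}
By the gamma integral of the Lorentz cone \cite[Chapter VII]{FK94}, the function $((\epsilon+|X|^2)^2+|Z|^2)^{-\nu/2}$ is a positive multiple of
$$\int_{y>|\mu|}e^{-y(\epsilon+|X|^2)+i\langle\mu,Z\rangle}(y^2-|\mu|^2)^{\frac{\nu-q-1}2}\,dy\,d\mu.$$
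The function $e^{-|\mu||X|^2+i\langle\mu,Z\rangle}$ is a diagonal matrix coefficient of a Fock representation, and $e^{-(y-|\mu|)|X|^2}$ is positive definite. So the integral is positive definite on $N$. Letting $\epsilon\to0$, we see that $E$ satisfies the Cauchy--Schwarz inequality on measures $\varphi$ with $E(|\varphi|)<\infty$.

Let $g\in C_c(N_1)$, regarded as a measure on $N$. The norm function of $N$ restricts to that of $N_1$. Hence Corollary~\ref{cor:HLS} gives
$$\Big|\int_{N_1}u_\varphi g\,dn_1\Big|^2\leq E(\varphi)E(g)\leq C^\flat_{\rho_1-\nu}\|u_\varphi\|_\nu^2\|g\|_{2\rho_1/(2\rho_1-\nu)}^2.$$
This proves the upper bound.

For the lower bound, take $g\geq0$ nearly extremal in Corollary~\ref{cor:HLS}. Let $\varphi_j$ be the averages of the left translates of $g$ against a smooth, compactly supported approximate identity on $N$. Left-invariance and the Cauchy--Schwarz inequality give $E(\varphi_j)\leq E(g)$. Lower semicontinuity of the kernel gives $\liminf\int_{N_1}u_{\varphi_j}g\,dn_1\geq E(g)$. So the constant cannot be improved.
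\end{proof}

\appendix

\section{The normalizing constant}

\begin{lemma}\label{lem:c}
\begin{enumerate}
\item With $x=s/2$,
\begin{align*}
c(s)&=\frac{2^{1-\frac p2-s}\pi^{\frac{p+q+1}2}\Gamma(s)}{\Gamma(\frac{\rho+s}2)\Gamma(\frac{p+2+2s}4)}
=\frac{2^{-\frac p2}\pi^{\frac{p+q}2}\Gamma(x)\Gamma(x+\frac12)}{\Gamma(x+\frac\rho2)\Gamma(x+\frac p4+\frac12)}.
\end{align*}
In particular $1/c(s)=O((1+|s|)^{(p+q)/2})$ for $\re s\geq0$.
\item Let $p+q\leq8$. Then $W(s)/c(s)=\int_{[0,\infty)}e^{-st}dk(t)$ for $\re s>s_2$, where $k$ is a measure with $k\geq k_0\,dt$. Here $k_0$ is continuous on $\br$, vanishes for $t\leq0$ and is positive for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate first in $Z$ and then in $X$. Both are beta integrals. Then apply the duplication formula and Stirling's formula.

(2) Up to a positive constant,
$$\frac1{c(s)}=\frac{\Gamma(x+\alpha)}{\Gamma(x)}\cdot\frac{\Gamma(x+\frac12+\beta)}{\Gamma(x+\frac12)},$$
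where we may take either $(\alpha,\beta)=(\frac\rho2,\frac p4)$ or $(\alpha,\beta)=(\frac{p+2}4,\frac{\rho-1}2)$. In both cases $\alpha+\beta=\frac{p+q}2\leq4$. Since $p$ is even, one of the two choices contains an integer, and for that choice $\lceil\alpha\rceil+\lceil\beta\rceil\leq4$.

For $b\geq0$ and $\gamma>0$ we have
$$\frac{\Gamma(x+b+\gamma)}{\Gamma(x+b)}=\frac{\Gamma(x+b+\gamma)}{\Gamma(x+b+\lceil\gamma\rceil)}\prod_{j=0}^{\lceil\gamma\rceil-1}(x+b+j).$$
The quotient on the right is either $1$ or a beta integral. In both cases it is the Laplace transform of a finite positive measure on $[0,\infty)$ whose support contains $0$.

Hence $1/c=PB$, where $B$ is the Laplace transform of such a measure and $P$ is a polynomial of degree at most four with nonnegative coefficients. For $|s|>s_2$ we have $PW=\sum_{j\geq0}a_js^{-j}$, where all $a_j\geq0$ and infinitely many are non-zero. This series is the Laplace transform of
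$$a_0\delta_0+\sum_{j\geq1}a_j\frac{t_+^{j-1}}{(j-1)!}\,dt.$$
Convolution with the measure belonging to $B$ gives $k$. Keeping a single term with $j\geq2$ and $a_j>0$ gives $k_0$.
\end{proof}

Part (2) is the only place where the dimension is restricted. For $p+q>8$ the function $W/c$ is unbounded as $s\to+\infty$, so it cannot be the Laplace transform of a positive measure on $[0,\infty)$.

\begin{thebibliography}{99}

\bibitem{BE91} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991).

\bibitem{CLZ1} M.~Christ, H.~Liu and A.~Zhang, \emph{Sharp Hardy--Littlewood--Sobolev inequalities on quaternionic Heisenberg groups}, arXiv:1407.3417.

\bibitem{CLZ2} M.~Christ, H.~Liu and A.~Zhang, \emph{Sharp Hardy--Littlewood--Sobolev inequalities on octonionic Heisenberg group}, arXiv:1407.3419.

\bibitem{CE03} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003).

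\bibitem{Cow82} M.~Cowling, \emph{Unitary and uniformly bounded representations of some simple Lie groups}, in: Harmonic analysis and group representations, Liguori, Naples, 1982.

\bibitem{CDKR91} M.~Cowling, A.~H. Dooley, A.~Kor\'anyi and F.~Ricci, \emph{H-type groups and Iwasawa decompositions}, Adv. Math. \textbf{87} (1991).

\bibitem{CH89} M.~Cowling and U.~Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989).

\bibitem{DZ99} A.~H. Dooley and G.~Zhang, \emph{Spherical functions on harmonic extensions of H-type groups}, J. Geom. Anal. \textbf{9} (1999).

\bibitem{DoZ15} J.~Dou and M.~Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. (2015).

\bibitem{FK94} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{Fol75} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975).

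\bibitem{FL12} R.~L. Frank and E.~H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. \textbf{176} (2012).

\bibitem{GT23} N.~Garofalo and G.~Tralli, \emph{A heat equation approach to intertwining}, J. Anal. Math. \textbf{149} (2023).

\bibitem{GV01} N.~Garofalo and D.~Vassilev, \emph{Symmetry properties of positive entire solutions of Yamabe-type equations on groups of Heisenberg type}, Duke Math. J. \textbf{106} (2001).

\bibitem{JL88} D.~Jerison and J.~M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{LP67} P.~D. Lax and R.~S. Phillips, \emph{Scattering theory}, Academic Press, 1967.

\bibitem{Lie83} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983).

\bibitem{MOZ} J.~M\"ollers, B.~{\O}rsted and G.~Zhang, \emph{Invariant differential operators on H-type groups and discrete components in restrictions of complementary series of rank one semisimple groups}, arXiv:1402.1717.

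\bibitem{RT20} L.~Roncal and S.~Thangavelu, \emph{An extension problem and trace Hardy inequality for the sublaplacian on H-type groups}, Int. Math. Res. Not. (2020).

\bibitem{WY} Y.~Wang and Q.~Yang, \emph{Sharp fractional Sobolev and related inequalities on H-type groups}, arXiv:2406.16278.

\bibitem{QY} Q.~Yang, \emph{The optimal constant in the $L^2$ Folland--Stein inequality on the H-type group}, J. Funct. Anal. \textbf{286} (2024).

\bibitem{YY} Q.~Yang and L.~Yu, \emph{Sharp trace inequalities for conformally invariant fractional powers of the sublaplacian on the Heisenberg group and the CR sphere}, arXiv:2604.16771.

\bibitem{ZY} Z.~Yang, \emph{Extremals and stability for the Folland--Stein inequality on H-type groups}, arXiv:2609.30531.

\end{thebibliography}

\end{document}
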